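\documentclass[11pt]{article}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\PP}{{\rm P}}
\newcommand{\EE}{{\rm E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HHH}{\mathbb{H}}
\newcommand{\given}{\,|\,}
\newcommand{\data}{\mathrm{data}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The boundary between optimality and failure in Poisson intensity learning with Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which priors on the length scale lead to optimal learning with sigmoidal and log-Gaussian Cox processes built on an analytic kernel. Existing guarantees need a very light tail for the inverse length scale, which excludes many priors in common use. We prove that no upper bound on this tail is needed if the true intensity is not constant, and we give a necessary and sufficient condition for adaptation at the minimax rate, up to logarithmic factors. Anisotropic adaptation follows for independent coordinatewise length scales and for length scales chosen by marginal likelihood. Constant intensities are a real exception. There the posterior either contracts at a nearly parametric rate or escapes to white noise, and we compute the threshold. For instance, a gamma prior on the length scale is optimal at every non-constant positive H\"older intensity, but inconsistent at the homogeneous Poisson process. All results also hold in density estimation.

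\bigskip
\noindent{\bf Running title:} Optimality and failure of intensity learning with GP's
\end{abstract}

\section{Introduction}

A standard way to learn the intensity of a point pattern is to model it as a transformed Gaussian process (GP) and to compute the posterior. An exponential link gives the log-Gaussian Cox process of \cite{moller}, and a logistic link gives the Sigmoidal Gaussian Cox Process (SGCP) of \cite{adams}. In both, the amount of smoothing is set by the inverse length scale $\ell$ of the GP, and the user has to choose a prior for it.

The theory of this choice goes back to \cite{vvz09}, who treated regression, classification and density estimation on $[0,1]^d$. They showed that if the prior density of $\ell$ decays like $\exp(-Dx^d\log^qx)$, then a $\beta$-smooth truth is recovered at the minimax rate $n^{-\beta/(d+2\beta)}$, up to a logarithmic factor and for every $\beta>0$. \cite{kvz} proved the same for the SGCP, and \cite{grant} considered non-identically distributed data. For anisotropic truths, \cite{bpd} designed a joint prior that couples the coordinatewise length scales through Dirichlet weights; \cite{dolmeta} build on this construction for point processes.

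These results need an upper bound on the tail of $\ell$, because their proofs discard the rough part of the prior on the grounds that it has little mass. The bound fails for log-normal and half-Cauchy priors, and for a gamma prior on the length scale $1/\ell$. It can be avoided by tempering the likelihood \citep{bpy}. In this way \cite{cr} handle horseshoe priors in regression, and they reach the ordinary posterior by adding a suitable prior on the noise variance. To our knowledge, the behaviour of the ordinary posterior for intensities and densities has remained unknown. \cite{kvz} end their paper by asking where exactly optimal behaviour stops when the conditions on the prior are relaxed.

We answer this question for the prior on the length scale. If the truth is not constant, a prior mass condition alone implies contraction, whatever the law of $\ell$. As a consequence, adaptation holds if and only if this law satisfies a simple \emph{lower} bound. If the truth is constant, a heavy tail can make the posterior inconsistent. So the familiar priors just mentioned work in all the hard problems, and some of them fail in the easiest one.

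Both findings have one cause. For large $\ell$ the transformed GP averages out to a constant. To imitate a non-constant intensity, even in its local averages, it must pay a price of order $e^{-c\ell^d}$. Thus the GP itself supplies the tail bound that was previously asked of the hyper prior. A constant intensity, on the other hand, is imitated for free, and once $\ell^d\gg n^2$ the data cannot detect the difference.

Technically, our sieves and prior mass bounds are variants of those of \cite{vvz08,vvz09}. Excluding parameters by testing local averages goes back to \cite{schwartz}, and lower bounds by comparison of prior masses are due to \cite{castillo}. \cite{rs} used small prior mass to exclude hyper parameters, with applications to series priors, and \cite{hadji} studied marginal likelihood for a squared exponential type prior in the white noise model. The mechanism behind our inconsistency result is that of Barron's counterexample \citep{bsw}, where the prior is built for the purpose. The new ingredients are the averaging bound of Lemma \ref{lem:average}, which is uniform over all length scales, and the analysis of the competition between flat and rough fields.

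Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. The proofs occupy Sections \ref{sec:proof1}--\ref{sec:proof3}, and Section \ref{sec:con} contains some closing remarks.

\section{The model}
\label{sec:model}

\subsection{Observation model}

The data are $n$ independent Poisson processes on $S=[0,1]^d$ with a common intensity $\lambda$. In parallel we treat the \emph{density model}, in which $\lambda$ is a probability density and the data are $n$ independent draws from it. The true $\lambda_0$ is continuous and strictly positive throughout, and $\PP_0$ and $\EE_0$ refer to data generated by it. The norms $\|\cdot\|_p$ are taken over $S$.

\subsection{Prior model}

Let $W$ be a centered stationary GP on $\RR^d$ with
$\EE W(s)W(t)=\int e^{i\langle\xi,t-s\rangle}\mu(\xi)\,d\xi$. We assume that for some $c,C,\omega>0$,
\begin{equation}\label{eq:mu}
\mu(\xi)\le Ce^{-c\|\xi\|}\ \text{ on }\RR^d,\qquad \mu\ge c\ \text{ on }[-\omega,\omega]^d.
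\end{equation}
The squared exponential kernel is the main example. The link $\sigma:\RR\to(0,\infty)$ is infinitely smooth, with $\sigma(-\infty)=0$ and
\begin{equation}\label{eq:sigma}
0<\sigma'(x)\le C\min\{1+\sigma(x),\ (1+|x|)\sigma(x)\}.
\end{equation}
This covers the logistic, probit, softplus and exponential links. The multiplier $\lambda^*$ has a positive, continuous density $\pi$ on $(0,\infty)$ such that $t\pi(t)$ is bounded.

The vector $\ell$ of inverse length scales has an arbitrary law on $[0,\infty)^d$. We call the prior \emph{isotropic} if $\ell_1=\dots=\ell_d$. In that case we treat $\ell$ as a scalar with law $\nu$, and we assume $\nu(0,\infty)>0$.

\subsection{Full hierarchical model}

With $W$, $\ell$ and $\lambda^*$ independent, put
\[
g(s)=W(\ell_1s_1,\dots,\ell_ds_d),\qquad Z=\int_S\sigma(g),\qquad f_g=\sigma(g)/Z.
\]
The prior is the law of $\lambda=\lambda^*\sigma(g)$ in the Poisson model, and of $\lambda=f_g$ in the density model. With the exponential link the latter is the logistic GP prior. We write $\PP$ for prior probabilities, $\PP_\ell$ for prior probabilities given $\ell$, and $\Pi(\cdot\given\data)$ for the ordinary posterior. The posterior \emph{contracts at rate} $\eps_n$ if, for some $M$,
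\[
\EE_0\Pi\big(\|\sqrt\lambda-\sqrt{\lambda_0}\|_2>M\eps_n\given\data\big)\to0 .
\]

\section{Main results}
\label{sec:main}

Every statement below holds in both observation models. The first theorem has no entropy condition and no remaining mass condition.

\begin{theorem}\label{thm:general}
Let the law of $\ell$ be arbitrary; it may depend on $n$. Suppose that $\lambda_0$ is proportional to $\sigma(w_0)$ for a non-constant $w_0\in C(S)$. Let $n\eps_n^2\to\infty$ and $\bar\eps_n=\eps_n\log^{(d+1)/2}n\to0$, and assume that
\begin{equation}\label{eq:mass}
\PP(\|g-w_0\|_\infty\le\eps_n)\ge e^{-n\eps_n^2}.
\end{equation}
Then for every $L>0$ there is an $M$ such that, with $\PP_0$-probability tending to one,
\[
\Pi\big(\|\sqrt\lambda-\sqrt{\lambda_0}\|_2>M\bar\eps_n\given\data\big)\le e^{-Ln\eps_n^2}.
\]
\end{theorem}

This leads to a characterisation of the adaptive priors. For $p>0$, say that $\nu$ satisfies $({\rm T}_p)$ if there is a $q\ge1$ such that
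\[
\nu[x,\,x\log^qx]\ge\exp(-x^p\log^qx)\qquad\text{for all sufficiently large }x.
\]
In words, the tail of $\nu$ is not too light and has no wide gaps. Let $C^\beta(S)$ be the usual H\"older space.

\begin{theorem}\label{thm:iff}
Let the prior be isotropic and let $\beta>0$.
\begin{enumerate}
\item[(i)] If $({\rm T}_d)$ holds, then at every non-constant $\lambda_0\in C^\beta(S)$ the posterior contracts at rate $n^{-\beta/(d+2\beta)}\log^\rho n$ for some $\rho$.
\item[(ii)] If $({\rm T}_d)$ fails, then there are a non-constant, strictly positive $\lambda_0\in C^\beta(S)$ and a subsequence along which, for every $\rho$,
\[
\EE_0\Pi\big(\|\sqrt\lambda-\sqrt{\lambda_0}\|_2\le n^{-\beta/(d+2\beta)}\log^\rho n\given\data\big)\to0.
\]
\end{enumerate}
\end{theorem}

The condition does not involve $\beta$. Hence a prior that is optimal at one smoothness level is optimal at all of them.

Next consider different smoothness in different directions. A continuous function belongs to $C^{(\beta_1,\dots,\beta_d)}(S)$ if, for each $i$, its restrictions to lines parallel to the $i$th axis are uniformly bounded in $C^{\beta_i}[0,1]$. We let $\beta_i=\infty$ mean that the function does not depend on $s_i$, and we put $1/\bar\beta=\sum_i1/\beta_i$.

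\begin{theorem}\label{thm:ard}
Let $\lambda_0\in C^{(\beta_1,\dots,\beta_d)}(S)$ be non-constant. The posterior contracts at rate $n^{-\bar\beta/(1+2\bar\beta)}\log^\rho n$, for some $\rho$, in each of the following cases.
\begin{enumerate}
\item[(i)] The $\ell_i$ are independent, with a common law satisfying $({\rm T}_1)$.
\item[(ii)] The vector $\ell$ is set equal to a maximiser of the marginal likelihood over the grid $\{1,2,4,\dots,2^n\}^d$.
\end{enumerate}
\end{theorem}

Up to the logarithmic factor, this is the anisotropic minimax rate. So automatic relevance determination with independent exponential, log-normal or half-Cauchy priors adapts to anisotropy and to irrelevant coordinates. Neither a coupled prior nor tempering is needed.

We turn to the homogeneous case. Let $H(f,f')=\|\sqrt f-\sqrt{f'}\|_2$ and
\begin{gather*}
r_n=n^{-1/2}\log^{d+2}n,\qquad x_n=(n^2/\log^{d+3}n)^{1/d},\\
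D_n=\{|g(0)|\le1,\ \|g-g(0)\|_\infty\le n^{-1/2}\}.
\end{gather*}
For $\delta>0$ we define a \emph{flat phase} and a \emph{noise phase} by
\[
\mathcal S_n=\{H(f_g,1)\le r_n\},\qquad \mathcal N_n=\{\ell\ge x_n,\ H(f_g,1)\ge\delta\}.
\]

\begin{theorem}\label{thm:hom}
Let the prior be isotropic and let $\lambda_0$ be constant. There is a $\delta>0$ for which the following holds.
\begin{enumerate}
\item[(i)] For every $\nu$ we have $\EE_0\Pi(\mathcal S_n\cup\mathcal N_n\given\data)\to1$.
\item[(ii)] If $\nu[x_n,\infty)=o(\PP(D_n))$, then the posterior contracts at rate $r_n$.
\item[(iii)] If $\PP(\mathcal S_n)=o(\nu[n^{2/d+\eta},\infty))$ for some $\eta>0$, then $\EE_0\Pi(\mathcal N_n\given\data)\to1$. In particular, the posterior is inconsistent: a fixed ball around $\lambda_0$ has posterior mass tending to zero.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) meet at an explicit threshold. With the sum running over nonzero multi-indices of length $d$, let
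\[
\Psi(\tau)=\sum_{\alpha\ne0}\big(\tfrac12-\tau|\alpha|\big)_+,\qquad
\kappa_d(a)=\inf_{\tau>0}\{a\tau+\Psi(\tau)\},\qquad\kappa_d(\infty)=\infty.
\]

\begin{corollary}\label{cor:threshold}
In the setting of Theorem \ref{thm:hom}, suppose that $\sigma'(x)\ge e^{-C(1+|x|)}$, as holds for the logistic, softplus and exponential links. Suppose that the limits
\[
a=\lim_{x\downarrow0}\frac{\log\nu[0,x]}{\log x},\qquad b=\lim_{x\to\infty}\frac{-\log\nu[x,\infty)}{\log x}
\]
exist in $[0,\infty]$. If $2b/d>\kappa_d(a)$, the posterior contracts at rate $r_n$. If $2b/d<\kappa_d(a)$, it concentrates on $\mathcal N_n$ and is inconsistent.
\end{corollary}

For these links we obtain the following picture, which is justified at the end of Section \ref{sec:proof3}. Here ``optimal'' has the meaning of Theorem \ref{thm:iff}(i).

\begin{center}
\begin{tabular}{lll}
\hline
Isotropic prior & Non-constant $\lambda_0$ & Constant $\lambda_0$\\
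\hline
$\ell$ or $\ell^d$ gamma & optimal & rate $r_n$\\
$\ell$ log-normal & optimal & rate $r_n$\\
$\ell$ half-Cauchy, $d\le3$ & optimal & rate $r_n$\\
$\ell$ half-Cauchy, $d\ge5$ & optimal & inconsistent\\
$1/\ell$ gamma, half-normal or uniform$(0,1)$ & optimal & inconsistent\\
$\ell$ half-normal, $d=1$ & not optimal & rate $r_n$\\
\hline
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{thm:general}}
\label{sec:proof1}

We first collect the general facts used in all proofs. The constants $c,C>0$ may change from line to line, but never depend on $n$ or $\ell$. Put
\[
V(\ell)=\prod_i(\ell_i\vee1),\qquad \Lambda=\int_S\lambda,\qquad\Lambda_0=\int_S\lambda_0,\qquad f_0=\lambda_0/\Lambda_0.
\]
By \eqref{eq:sigma} we have $\sigma(x)\le Ce^{C|x|}$. Moreover, if $\|g\|_\infty,\|g'\|_\infty\le M$ with $M\ge1$, then
\begin{equation}\label{eq:lip}
H(f_g,f_{g'})\le\|\log(f_g/f_{g'})\|_\infty\le CM\|g-g'\|_\infty.
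\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:shape}
\tfrac12\sqrt{\Lambda_0}\,H(f_g,f_0)\le\|\sqrt\lambda-\sqrt{\lambda_0}\|_2\le\sqrt{\Lambda_0}\,H(f_g,f_0)+|\sqrt\Lambda-\sqrt{\Lambda_0}|.
\end{equation}

\paragraph{Reduction to a sample.}
Pool the observed points into $X_1,\dots,X_m$. Given $m$, they are independent with density $f_0$. We condition on $m$ and assume that $|m/n-\Lambda_0|\le n^{-1/2}\log n$. This has probability tending to one, and all our estimates are uniform in such $m$. For an event $B$ concerning $(\ell,g)$, define the prior expectation
\[
R(B)=\EE\Big[1_B\prod_{i=1}^m\frac{f_g}{f_0}(X_i)\Big],
\]
and let $R_\ell(B)$ be the same expectation given $\ell$. Note that $\EE_0R(B)=\PP(B)$.

In the density model the posterior is $R(B)/R(\Omega)$, where $\Omega$ is the sure event. In the Poisson model, $\Lambda=\lambda^*Z$ has density $\varpi(t/Z)/t$ given $g$, where $\varpi(t)=t\pi(t)$. The posterior of $(\ell,g,\Lambda)$ is therefore proportional to $\varpi(\Lambda/Z)\,\gamma(d\Lambda)\,dR$, where $\gamma$ is the gamma law with shape $m$ and rate $n$. The function $\varpi$ is bounded, and it is bounded away from zero on compact subsets of $(0,\infty)$. Let $D$ be any event on which $Z$ lies in a fixed compact subset of $(0,\infty)$. Using the usual tail bound for $\gamma$, we get in both models
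\begin{equation}\label{eq:reduce}
\Pi(B\given\data)\le C\frac{R(B)}{R(D)},\qquad
\Pi(|\Lambda-\Lambda_0|>2t\given\data)\le Ce^{-cnt^2}\frac{R(\Omega)}{R(D)},
\end{equation}
for $n^{-1/2}\log n\le t\le1$.

Suppose that $\|\log(f_g/f_0)\|_\infty\le\eps\le1$ on $D$. By Jensen's inequality, $\log(R(D)/\PP(D))$ is at least a sum of $m$ independent variables that are bounded by $\eps$ and have mean at least $-\eps^2$. Hence, by Chebyshev's inequality,
\begin{equation}\label{eq:evidence}
\PP_0\big(R(D)<\PP(D)e^{-m\eps^2-t\sqrt m\eps}\big)\le t^{-2},\qquad t>0.
\end{equation}

\paragraph{Tests.}
Let $N(\eps,\FF,H)$ denote covering numbers. For a partition $\cP$ of $S$ into boxes, let $f^\cP$ be the function obtained by averaging $f$ over each box. We use two known tests of $f_0$, both based on $m$ observations.
\begin{enumerate}
\item[(A)] \citep[Section 7]{ggv} There is a universal $M_0$ with the following property. If $1\vee\log N(\eps,\FF,H)\le m\eps^2$, then there is a test against $\{f\in\FF:H(f,f_0)>M_0\eps\}$ with both error probabilities at most $e^{-m\eps^2}$.
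\item[(B)] \citep[Theorem 2]{dgpp} For each $\delta>0$ there is a $c>0$ with the following property. If $\cP$ has $K$ boxes, then there is a test against $\{f:\|f^\cP-f_0^\cP\|_1\ge\delta\}$ with both error probabilities at most $2\exp(-c\min\{m,m^2/K\})$.
\end{enumerate}
Statement (B) is a rewriting of the sample size $C\delta^{-2}(\sqrt{K\log(1/\alpha)}+\log(1/\alpha))$ that suffices for identity testing with errors $\alpha$. If a test $\varphi$ has type II error at most $\alpha$ on a set $\FF$, then by Fubini's theorem
\begin{equation}\label{eq:fubini}
\EE_0(1-\varphi)R_\ell(B)\le\alpha+\PP_\ell(B,\ f_g\notin\FF).
\end{equation}

\paragraph{Gaussian concentration.}
The RKHS $\HHH$ of $W$ has squared norm $(2\pi)^{-2d}\int|\hat h|^2/\mu$. By \eqref{eq:mu} this norm dominates the Sobolev norm of order $d$ on $\RR^d$. The Sobolev embedding on each unit cube gives
\begin{equation}\label{eq:amalgam}
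\|h\|^2_{L^2(\RR^d)}\le\sum_{z\in\mathbb Z^d}\sup_{z+S}h^2\le C\|h\|_\HHH^2.
\end{equation}
Call a measurable functional $F$ \emph{$L$-Lipschitz} if $|F(W+h)-F(W)|\le L\|h\|_\HHH$ for all $h\in\HHH$. In that case \citep[Section 4.5]{bogachev}
\begin{equation}\label{eq:conc}
\PP(|F-\EE F|>t)\le2e^{-t^2/(2L^2)}.
\end{equation}

\subsection{Sieves and their entropy}

Put $\|W\|_*=\sup_\alpha\|D^\alpha W\|_\infty/(\alpha!\varrho^{|\alpha|})$. The Sobolev embedding and \eqref{eq:mu} give, for some $\varrho_0\ge1$,
\[
\EE\|D^\alpha W\|_\infty\le C\Big(\int|\xi^\alpha|^2(1+\|\xi\|)^{2d}\mu(\xi)\,d\xi\Big)^{1/2}\le C\alpha!\varrho_0^{|\alpha|}.
\]
We take $\varrho=2\varrho_0$. Then $\EE\|W\|_*<\infty$, and Fernique's theorem gives
\begin{equation}\label{eq:fernique}
\PP(\|W\|_*>M)\le Ce^{-cM^2}.
\end{equation}
For $x\in[1,\infty)^d$ and $M\ge1$ define
\[
\GG(x,M)=\{g\in C^\infty(S):\ \|D^\alpha g\|_\infty\le M\alpha!\varrho^{|\alpha|}x^\alpha\text{ for all }\alpha\}.
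\]

\begin{lemma}\label{lem:sieve}
If $\ell\le x$ coordinatewise, then $\PP_\ell(g\notin\GG(x,M))\le CV(x)e^{-cM^2}$. For $\eps\le1/2$, both $\log N(\eps,\GG(x,M),\|\cdot\|_\infty)$ and $\log N(\eps,\{f_g:g\in\GG(x,M)\},H)$ are at most $CV(x)\log^{d+1}(M/\eps)$.
\end{lemma}

\begin{proof}
For the first claim, cover $\prod_i[0,x_i]$ by at most $2^dV(x)$ unit cubes, and use stationarity and \eqref{eq:fernique}.

For the entropy, split $S$ into at most $CV(x)$ boxes with sides at most $1/(4\varrho x_i)$. After a box is rescaled to $S$, the Taylor coefficient of order $\alpha$ at any point is at most $M4^{-|\alpha|}$. So a Taylor polynomial of degree $K\le C\log(M/\eps)$ has error at most $\eps/4$. Rounding its $O(K^d)$ coefficients to multiples of $c\eps/K^d$ leaves at most $\exp(C\log^{d+1}(M/\eps))$ possibilities per box. This gives the bound in the uniform norm, and the bound in $H$ follows from \eqref{eq:lip}.
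\end{proof}

\subsection{Prior mass}

For $y\in(0,\infty)^d$, let $\cE(y)$ be the space of real $u\in L^2(\RR^d)$ whose Fourier transform is supported in $\prod_i[-\omega y_i,\omega y_i]$.

\begin{lemma}\label{lem:mass}
Let $\eps\le1/2$. If $u\in\cE(y)$ and $\ell\ge y$, or if $u=0$ and $\ell$ is arbitrary, then
\[
\PP_\ell(\|g-u\|_\infty\le\eps)\ge\exp\Big\{-CV(\ell)\Big(\|u\|^2_{L^2(\RR^d)}+\log^{d+1}\frac{V(\ell)}\eps\Big)\Big\}.
\]
Moreover, for all $y$ and $k$, the restrictions to $S$ of the functions in $\cE(y)$ are dense in $C^k(S)$.
\end{lemma}

\begin{proof}
Take $x_i=\ell_i\vee1$ and $M=C\sqrt{\log(2V(\ell))}$, so that $\GG(x,M)$ has probability at least $1/2$. Cover this set by $N$ balls of radius $\eps$. One of them has probability at least $1/(2N)$, and by Anderson's inequality so does the centered ball. With Lemma \ref{lem:sieve} this proves the case $u=0$.

In general, $h(t)=u(t_1/\ell_1,\dots,t_d/\ell_d)$ has spectrum in $[-\omega,\omega]^d$. Thus $\|h\|_\HHH^2\le CV(\ell)\|u\|^2_{L^2(\RR^d)}$ by \eqref{eq:mu}. By the Cameron--Martin formula, shifting a symmetric set by $h$ costs at most a factor $e^{-\|h\|_\HHH^2/2}$.

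Finally, let $\chi$ be a real Schwartz function with compact spectrum and $\chi(0)=1$, and let $p$ be a polynomial. For small $t>0$ the function $p(s)\chi(ts)$ lies in $\cE(y)$, and it tends to $p$ in $C^k(S)$ as $t\to0$.
\end{proof}

\subsection{Remaining mass}

The next lemma replaces the tail condition on $\ell$. It says that a rough field is very unlikely to reproduce the histogram of a non-constant density.

\begin{lemma}\label{lem:average}
Let $f_0$ be non-constant. There are $A,c,\delta>0$ with the following property. For every $k\ge A$ and every $\ell$ with $V(\ell)\ge Ak$, there is a partition $\cP$ of $S$ into $k_1\times\dots\times k_d$ congruent boxes, with all $k_i$ powers of two and $\prod_ik_i\le2k$, such that
\[
\PP_\ell\big(\|f_g^\cP-f_0^\cP\|_1<\delta\big)\le2e^{-ck}.
\]
\end{lemma}

\begin{proof}
Choose a power of two $J\ge2$ such that, for the partition $\cP_0$ into $J^d$ cubes,
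\[
\delta_0=\inf_{t\in\RR}\|f_0^{\cP_0}-t\|_1>0.
\]
Let $A>J^d$. Start with all $k_i=J$ and double one $k_i$ at a time, keeping $k_i\le J(\ell_i\vee1)$, until $K=\prod_ik_i\ge k$. This is possible because the largest admissible product is at least $(J/2)^dV(\ell)\ge k$. At the end $k\le K\le2k$, and $\cP$ refines $\cP_0$.

Write $\ell I$ for the image of a box $I\in\cP$ under coordinatewise multiplication by $\ell$. In direction $i$, either $k_i=J$ or these images have side at least $1/J$. Hence a unit cube meets $\ell I$ for at most $(J+2)^d$ boxes $I$. Also $\prod_i((\ell_i\vee1)/k_i)\ge A/2>1$, so $\ell I$ has a side of length at least $(A/2)^{1/d}$.

Let $\bar\sigma=\EE\sigma(W(0))$, let $Y_I$ be the average of $\sigma(g)$ over $I$, and put
\[
F=\sum_{I\in\cP}\min\Big\{1,\ \Big|\log\frac{Y_I+\bar\sigma}{2\bar\sigma}\Big|\Big\}.
\]
By \eqref{eq:sigma} the function $\log(\sigma+\bar\sigma)$ is Lipschitz. So adding $h$ to $W$ changes the term of $I$ by at most $C\sup_{\ell I}|h|$. By the Cauchy--Schwarz inequality, the overlap bound and \eqref{eq:amalgam}, $F$ is $C\sqrt K$-Lipschitz, with $C$ independent of $A$.

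The term of $I$ is at most $|Y_I-\bar\sigma|/\bar\sigma$. The covariance of $W$ vanishes at infinity by the Riemann--Lebesgue lemma. By expansion in Hermite polynomials, so does the covariance of $\sigma(W)$. Two independent uniform points of $\ell I$ are within distance $t$ of each other with probability at most $2t(A/2)^{-1/d}$. It follows that $\operatorname{Var}Y_I\to0$ as $A\to\infty$, uniformly in $k$ and $\ell$.

Fix $\eta\le1/8$ with $\eta(\|f_0\|_\infty+8)\le\delta_0/2$. Then fix $A$ so large that $\EE F\le\eta^2K/2$. By \eqref{eq:conc}, we have $F\le\eta^2K$ except with probability $2e^{-ck}$. On this event, the boxes whose term is at most $\eta$ form a set $G$ of volume at least $1-\eta$, and for these boxes $|Y_I/\bar\sigma-1|\le3\eta$. With $t=\bar\sigma/Z$ this says that $|f_g^\cP-t|\le3\eta t$ on $G$. Since $f_g^\cP$ integrates to one, $t\le2$. Therefore
\[
\|f_g^\cP-f_0^\cP\|_1\ge\int_G|f_0^\cP-t|-6\eta\ge\|f_0^\cP-t\|_1-\eta(\|f_0\|_\infty+8)\ge\delta_0/2.
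\]
In the last step we used that averaging over $\cP_0$ does not increase the $L^1$-norm.
\end{proof}

\subsection{Completion of the proof}

Let $k=L'n\eps_n^2$ for a large constant $L'$, so that $A\le k\le n$ for large $n$. Let $B=\{H(f_g,f_0)>M\bar\eps_n\}$. We construct a single test that works for all $\ell$.

Let $\GG$ be the union of the sets $\GG(x,n)$ over the vectors $x$ of powers of two with $V(x)\le2^dAk$. There are $O(\log^dn)$ such vectors. By Lemma \ref{lem:sieve}, the entropy of $\{f_g:g\in\GG\}$ in $H$ at radius $1/n$ is at most $Ck\log^{d+1}n$. Take the test (A) for this set, with $m\eps^2=Ck\log^{d+1}n$, and take $M$ so large that $M_0\eps\le M\bar\eps_n$. Take also the test (B), with $\delta$ from Lemma \ref{lem:average}, for each of the $O(\log^dn)$ partitions allowed in that lemma. Each of these has errors at most $2e^{-cn}$. Let $\varphi$ be the maximum of all these tests. Then $\EE_0\varphi\to0$.

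If $V(\ell)<Ak$, then $\PP_\ell(g\notin\GG)\le Cne^{-cn^2}$ and we apply \eqref{eq:fubini} with test (A). If $V(\ell)\ge Ak$, we apply \eqref{eq:fubini} with test (B) and Lemma \ref{lem:average}. Together these give, with $c$ independent of $L'$,
\[
\sup_{\ell\in[0,\infty)^d}\EE_0(1-\varphi)R_\ell(B)\le Ce^{-ck}.
\]
Integrating over $\ell$ and using Markov's inequality, we find that $R(B)\le e^{-ck/2}$ with probability tending to one.

For $D=\{\|g-w_0\|_\infty\le\eps_n\}$, it follows from \eqref{eq:mass}, \eqref{eq:lip} and \eqref{eq:evidence} that $R(D)\ge e^{-Cn\eps_n^2}$ with probability tending to one. For $L'$ large, \eqref{eq:reduce} now bounds the posterior mass of $B$ by $\frac12e^{-Ln\eps_n^2}$. Since $\EE_0R(\Omega)=1$ and $\bar\eps_n/\eps_n\to\infty$, it gives the same bound for $\{|\Lambda-\Lambda_0|>2\bar\eps_n\}$. The theorem follows from \eqref{eq:shape}. \qed

\section{Proofs of Theorems \ref{thm:iff} and \ref{thm:ard}}
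\label{sec:proof2}

\subsection{Sufficiency}

We prove Theorem \ref{thm:ard} and Theorem \ref{thm:iff}(i) together. In the latter all $\beta_i$ equal $\beta$. For a large constant $t$, the function $w_0=\sigma^{-1}(\lambda_0/t)$ is well defined and has the same regularity as $\lambda_0$. Call the coordinate $i$ active if $\beta_i<\infty$. Put $\eps=n^{-\bar\beta/(1+2\bar\beta)}$, and $y_i=\eps^{-1/\beta_i}$ for active $i$. The product of these $y_i$ is $n\eps^2$. For inactive $i$, let $y_i$ be a fixed positive number such that $[y_i,2y_i]$ has positive prior mass; for the grid take $y_i=1$.

Extend $w_0$ in the active coordinates, one at a time, by higher order reflection and a cut-off. This gives a compactly supported function with the same regularity along the axes. Let $w$ be its product with the indicators of $\{|s_i|\le\log^3n\}$ for the inactive $i$.

Choose a real, even function $\psi$ on $\RR$ such that $\hat\psi$ is supported in $[-\omega,\omega]$ and equals one near zero, and such that $|\psi(t)|\le Ce^{-c\sqrt{|t|}}$. A Gevrey cut-off for $\hat\psi$ has these properties. Let $u$ be the convolution of $w$ with $\prod_iy_i\psi(y_is_i)$. Then $u\in\cE(y)$ and $\|u\|_{L^2(\RR^d)}^2\le C\log^{3d}n$. All moments of $\psi$ of positive order vanish, so by convolving in one coordinate at a time we get
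\[
\|u-w_0\|_\infty\le C\sum_{i\text{ active}}y_i^{-\beta_i}+Ce^{-c\log^{3/2}n}\le C\eps.
\]
By Lemma \ref{lem:mass}, if $y_i\le\ell_i\le y_i\log^qn$ for all $i$, then
\[
\PP_\ell(\|g-w_0\|_\infty\le C\eps)\ge\exp(-n\eps^2\log^Cn).
\]
This set of $\ell$ has prior mass at least $\exp(-Cn\eps^2\log^qn)$ in the isotropic case under $({\rm T}_d)$, in the independent case under $({\rm T}_1)$, and under the uniform prior on the grid (with $q=1$). Thus \eqref{eq:mass} holds with $\eps_n=\eps\log^Cn$. Theorem \ref{thm:general} gives Theorems \ref{thm:iff}(i) and \ref{thm:ard}(i).

Under the uniform prior on the grid, a maximiser of the marginal likelihood has posterior weight at least $(n+1)^{-d}$. So the plug-in posterior is at most $(n+1)^d$ times the hierarchical one. The exponential bound in Theorem \ref{thm:general} absorbs this factor, which proves Theorem \ref{thm:ard}(ii). \qed

\subsection{Necessity}

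Suppose that $({\rm T}_d)$ fails. We build a truth with a little extra detail at each of a sequence of scales that $\nu$ neglects. In this subsection no constant depends on $j$, and scalars used as arguments of $\cE$ or $\GG$ stand for constant vectors.

Fix $y_0>0$ with $\nu[y_0,2y_0]>0$, and fix $v_0\in\cE(y_0)$ that is not constant on $S$. Put
\[
p_j=3d+(j+2)(2+d/\beta),\qquad q_j=p_j+1.
\]
Given $v_{j-1}\in\cE(y_0)$ with $\|v_{j-1}-v_0\|_\infty\le1$, choose a large $z_j$ such that
\begin{equation}\label{eq:gap}
\nu[z_j,\,z_j\log^{q_j}z_j]<\exp(-z_j^d\log^{q_j}z_j).
\end{equation}
Put $y_j=\lceil z_j\log^3z_j\rceil$, $\zeta_j=y_j^{-\beta}/\log z_j$ and $\GG_j=\GG(z_j,z_j^d)$. Since $z_j$ can be taken arbitrarily large, we may require that
\[
\log z_j\ge j!,\qquad z_j\ge\log^{q_j}z_j,\qquad z_j\ge\|v_{j-1}\|^2_{L^2(\RR^d)},
\]
and that $\zeta_j\le\zeta_{j-1}^2$ for $j\ge2$. We also require $\zeta_1\le\frac14\wedge\frac18(\max_Sv_0-\min_Sv_0)$.

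\paragraph{The perturbation.}
Let $0\le\chi\le1$ be a nonzero smooth function supported in $(0,1/2)^d$. For signs $\theta=(\theta_i)$ indexed by $i\in\{0,\dots,y_j-1\}^d$, let
\[
\chi_\theta(s)=\zeta_j\sum_i\theta_i\chi(y_js-i).
\]
Then $\|\chi_\theta\|_\infty\le\zeta_j$ and $\|\chi_\theta\|_{C^\beta}\le C/\log z_j$. By the Varshamov--Gilbert bound there are at least $\exp(cy_j^d)$ sign vectors, any two of which differ in at least $y_j^d/8$ places.

Consider the logarithm of the ratio of two of the corresponding densities $f_{v_{j-1}+\chi_\theta}$. It is constant off the bumps, a set of volume at least $1/2$. It differs from that constant by at least $c\zeta_j$ on a set of volume at least $c$. The densities are uniformly bounded away from zero, so they are $c\zeta_j$-separated in $H$.

By Lemma \ref{lem:sieve}, the entropy of $\{f_g:g\in\GG_j\}$ at any fixed multiple of $\zeta_j$ is at most $Cz_j^d\log^{d+1}z_j$. For large $z_j$ this is less than $cy_j^d$. Hence one of our densities has distance at least $c\zeta_j$ from all $f_g$ with $g\in\GG_j$. Approximating the corresponding $\chi_\theta$ by means of Lemma \ref{lem:mass}, we obtain $v_j\in\cE(y_0)$ with
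\[
\|v_j-v_{j-1}\|_\infty\le2\zeta_j,\qquad\|v_j-v_{j-1}\|_{C^\beta}\le\frac C{\log z_j},\qquad\inf_{g\in\GG_j}H(f_g,f_{v_j})\ge c\zeta_j.
\]
The $v_j$ converge in $C^\beta(S)$ to a function $w_0$ with
\[
\|w_0-v_j\|_\infty\le4\zeta_j^2,\qquad\|w_0-v_{j-1}\|_\infty\le3\zeta_j.
\]
In particular $w_0$ is not constant. We take $\lambda_0$ proportional to $\sigma(w_0)$. By \eqref{eq:lip} there is a $c_1>0$ such that, for large $j$, the set $B_j=\{H(f_g,f_0)\le c_1\zeta_j\}$ contains no $g\in\GG_j$.

\paragraph{The posterior.}
Let $n_j=\lceil(\zeta_j^{-1}\log^{j+1}z_j)^{2+d/\beta}\rceil$. Then $\log n_j\le C\log z_j$, and therefore
\begin{equation}\label{eq:nj}
n_j^{-\beta/(d+2\beta)}\log^jn_j\le\frac{C^j\zeta_j}{\log z_j}=o(\zeta_j),\qquad n_j\zeta_j^2\le Cz_j^d\log^{p_j}z_j.
\end{equation}
Let $D=\{\ell\in[y_0,2y_0],\ \|g-v_{j-1}\|_\infty\le\zeta_j\}$. Lemma \ref{lem:mass} gives $\PP(D)\ge e^{-Cz_j}$. So by \eqref{eq:evidence} and \eqref{eq:nj}, at sample size $n_j$ and with probability tending to one,
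\[
R(D)\ge\exp(-Cz_j^d\log^{p_j}z_j).
\]

To bound $\PP(B_j)$ we distinguish three ranges of $\ell$. For $\ell\le z_j$ we use $\PP_\ell(g\notin\GG_j)\le Cz_j^d\exp(-cz_j^{2d})$. For $z_j<\ell\le z_j\log^{q_j}z_j$ we use \eqref{eq:gap}. For larger $\ell$ we use Lemma \ref{lem:average} with $k=A^{-1}z_j^d\log^{q_j}z_j$, which applies because $\|f_g^\cP-f_0^\cP\|_1\le2H(f_g,f_0)\to0$ on $B_j$. Altogether,
\[
\PP(B_j)\le C\exp(-cz_j^d\log^{p_j+1}z_j).
\]
By Markov's inequality and \eqref{eq:reduce}, the posterior mass of $B_j$ tends to zero in probability. In view of \eqref{eq:shape} and \eqref{eq:nj}, this proves Theorem \ref{thm:iff}(ii). \qed

\section{Proofs of Theorem \ref{thm:hom} and Corollary \ref{cor:threshold}}
\label{sec:proof3}

In this section $f_0=1$ and $\ell$ is a scalar.

\subsection{The two phases}

We first show that a rough field is far from uniform when it is viewed at its own resolution.

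\begin{lemma}\label{lem:rough}
There are $c,\delta>0$ such that, for $\ell\ge1$ and every partition $\cP$ of $S$ into congruent cubes of side at most $1/\ell$,
\[
\PP_\ell\big(\|f_g^\cP-1\|_1<2\delta\big)\le4e^{-c\ell^d}.
\]
Consequently $\PP_\ell(H(f_g,1)<\delta)\le4e^{-c\ell^d}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mass}, $2p:=\PP(\inf_SW\ge2)>0$. Put
\[
F=\sum_{I\in\cP}|I|\min\{1,(\textstyle\inf_Ig-1)_+\}.
\]
By stationarity, $\EE F\ge2p$. Adding $h$ to $W$ changes $F$ by at most $(\sum_I|I|\sup_{\ell I}h^2)^{1/2}$. The cubes $I$ for which $\ell I$ meets a given unit cube have total volume at most $(3/\ell)^d$. So $F$ is $C\ell^{-d/2}$-Lipschitz by \eqref{eq:amalgam}.

Apply \eqref{eq:conc} to $F$, and to the same functional of $-W$. Except with probability $4e^{-c\ell^d}$, we then have $g\ge1$ on cubes of total volume at least $p$, and $g\le-1$ on cubes of total volume at least $p$. Let $t=\sqrt{\sigma(1)/\sigma(-1)}>1$. Whatever the value of $Z$, either $\sigma(1)/Z\ge t$ or $\sigma(-1)/Z\le1/t$. In both cases $\|f_g^\cP-1\|_1\ge p(1-1/t)=:2\delta$. The last claim follows from $\|f_g^\cP-1\|_1\le2H(f_g,1)$.
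\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}(i) and (ii)]
Lemma \ref{lem:mass} with $u=0$ gives
\begin{equation}\label{eq:base}
\PP(D_n)\ge\exp(-C\log^{d+1}n).
\end{equation}
On $D_n$ we have $\|\log f_g\|_\infty\le Cn^{-1/2}$. So \eqref{eq:evidence} shows that $\PP(D_n)/R(D_n)$ is bounded in probability.

Let $B$ be the complement of $\mathcal S_n\cup\mathcal N_n$. There are three ranges of $\ell$.
\begin{itemize}
\item For $\ell^d\le\log^{d+2}n$, use the sieve $\GG(x,n)$ with all $x_i=\log^{(d+2)/d}n$. Its entropy in $H$ at radius $1/n$ is at most $C\log^{2d+3}n=o(nr_n^2)$, so test (A) applies to $B$.
\item For $\log^{d+2}n<\ell^d<x_n^d$, use test (B) for the partition into $\lceil x_n\rceil^d$ cubes. Its errors are at most $2\exp(-c\log^{d+3}n)$. By Lemma \ref{lem:rough}, $f_g$ belongs to its alternative except with probability $4\exp(-c\log^{d+2}n)$.
\item For $\ell\ge x_n$, Lemma \ref{lem:rough} gives $\PP_\ell(B)\le4e^{-cx_n^d}$.
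\end{itemize}
If $\varphi$ is the maximum of the two tests, then $\EE_0\varphi\to0$, and by \eqref{eq:fubini}
\[
\EE_0(1-\varphi)R(B)\le C\exp(-c\log^{d+2}n).
\]
Now \eqref{eq:reduce} and \eqref{eq:base} prove (i). They also show that the posterior mass of $\{|\Lambda-\Lambda_0|>2r_n\}$ tends to zero in probability.

Finally, $\EE_0R(\mathcal N_n)\le\nu[x_n,\infty)$. Under the condition of (ii), the posterior mass of $\mathcal N_n$ therefore tends to zero in probability, and (ii) follows from (i) and \eqref{eq:shape}.
\end{proof}

\subsection{The marginal likelihood of noise}

For part (iii) we show, by a second moment argument, that very rough fields explain homogeneous data as well as the truth does.

\begin{lemma}\label{lem:noise}
Let $\eta>0$, and let $G=\{\bar\sigma/2\le Z\le2\bar\sigma\}$ with $\bar\sigma=\EE\sigma(W(0))$. Then $\EE_0(e^{-1}-R_\ell(G))_+\to0$, uniformly in $\ell\ge n^{2/d+\eta}$.
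\end{lemma}

\begin{proof}
Let $T=n^{\eta d/8}$ and $\sigma_T=\sigma\wedge T$, and let $\bar\sigma_T=\EE\sigma_T(W(0))$, which tends to $\bar\sigma$. With $g'$ an independent copy of $g$ given $\ell$, put
\[
U=\int_S\frac{\sigma_T(g)}{\bar\sigma_T},\qquad U'=\int_S\frac{\sigma_T(g)\sigma_T(g')}{\bar\sigma_T^2}.
\]
Both have mean one. By \eqref{eq:sigma}, $\sigma_T$ has Lipschitz constant at most $CT$, and by \eqref{eq:amalgam}, $\|h(\ell\,\cdot)\|_1\le C\ell^{-d/2}\|h\|_\HHH$. Thus $U$ and $U'$ are Lipschitz functionals of the underlying pair of GP's, with constant $CT^2\ell^{-d/2}=o(1/m)$. From \eqref{eq:conc} and the inequality $u\le e^{u-1}$ we get
\[
\PP_\ell\Big(|U-1|>\frac1{2m}\Big)\to0,\qquad\EE_\ell U^{2m}\le1+o(1),\qquad\EE_\ell(U')^m\le1+o(1).
\]

Since $\sigma(W(0))$ has moments of all orders, $m\,\EE(\sigma(W(0))-T)_+\to0$. Hence the event $G'=\{|Z/\bar\sigma_T-1|\le1/m\}$ has probability tending to one. For large $n$ it is contained in $G$. Define
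\[
Y=\EE_\ell\prod_{i=1}^m\frac{\sigma_T(g(X_i))}{\bar\sigma_T},\qquad
Y'=\EE_\ell\Big[(1-1_{G'})\prod_{i=1}^m\frac{\sigma_T(g(X_i))}{\bar\sigma_T}\Big].
\]
The $X_i$ are uniform, so $\EE_0Y=\EE_\ell U^m\ge1$ and $\EE_0Y^2=\EE_\ell(U')^m\le1+o(1)$. It follows that $\EE_0(Y-1)^2\to0$. By the Cauchy--Schwarz inequality, $\EE_0Y'=\EE_\ell(1-1_{G'})U^m\to0$. All these limits are uniform in $\ell$. The lemma follows because
\[
R_\ell(G)\ge(1+1/m)^{-m}(Y-Y')\ge e^{-1}(Y-Y').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}(iii)]
Average Lemma \ref{lem:noise} over $\nu$ conditioned on $[n^{2/d+\eta},\infty)$. This gives $R(G)\ge\frac13\nu[n^{2/d+\eta},\infty)$ with probability tending to one. Since $\EE_0R(\mathcal S_n)=\PP(\mathcal S_n)$, \eqref{eq:reduce} with $D=G$ shows that the posterior mass of $\mathcal S_n$ tends to zero in probability. Now use (i) and \eqref{eq:shape}.
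\end{proof}

\subsection{The threshold}

By Theorem \ref{thm:hom}, Corollary \ref{cor:threshold} follows from the two estimates
\begin{equation}\label{eq:exponent}
\PP(D_n)\ge n^{-\kappa_d(a)-o(1)},\qquad\PP(\mathcal S_n)\le n^{-\kappa_d(a)+o(1)}.
\end{equation}
If $a=\infty$, the first is void and the second means that $\PP(\mathcal S_n)$ is smaller than every power of $n$. We call such probabilities negligible.

Let $c_\alpha=D^\alpha W(0)/\alpha!$. Since $\mu$ is positive near zero, any finite set of the $c_\alpha$ has a nondegenerate Gaussian law. Fix $\tau_0>0$ and let $K=\lceil1/\tau_0\rceil$. By \eqref{eq:fernique}, outside a negligible event we have
\begin{equation}\label{eq:taylor}
\sup_{s\in S}\Big|W(\ell s)-\sum_{|\alpha|\le K}c_\alpha\ell^{|\alpha|}s^\alpha\Big|\le Cn^{-1}\log n\qquad\text{for all }\ell\le n^{-\tau_0}.
\end{equation}

\paragraph{Lower bound.}
Let $\ell\le n^{-\tau_0}$ and let $c$ be small. Then $D_n$ occurs if \eqref{eq:taylor} holds, $|c_0|\le1$, and $|c_\alpha|\le c\min\{1,n^{\tau_0|\alpha|-1/2}\}$ for $1\le|\alpha|\le K$. So for every fixed $\tau_0>0$ and large $n$,
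\begin{equation}\label{eq:lower}
\PP(D_n)\ge c\,n^{-\Psi(\tau_0)}\,\nu[0,n^{-\tau_0}].
\end{equation}
Optimising over $\tau_0$ gives the first estimate in \eqref{eq:exponent}.

\paragraph{Upper bound.}
By Lemma \ref{lem:rough}, the range $\ell>\log^2n$ makes a negligible contribution. For $\ell\le\log^2n$, Lemma \ref{lem:sieve} gives $\|g\|_\infty\le\log^{2/3}n$ outside a negligible event. Then $Z=\sigma(z)$ for some $|z|\le\log^{2/3}n$, and $Z\le n^{o(1)}$. By the assumption on $\sigma'$, the derivative of $\sqrt\sigma$ is at least $n^{-o(1)}$ on $[-\log^{2/3}n,\log^{2/3}n]$. Hence on $\mathcal S_n$,
\[
\|g-z\|_2\le n^{o(1)}\|\sqrt{\sigma(g)}-\sqrt Z\|_2\le n^{-1/2+o(1)}.
\]

Suppose first that $\ell=n^{-\tau}$ with $\tau\ge\tau_0$. All norms on the polynomials of degree at most $K$ are equivalent. So \eqref{eq:taylor} forces $|c_\alpha|\le n^{\tau|\alpha|-1/2+o(1)}$ for $1\le|\alpha|\le K$. This gives $\PP_\ell(\mathcal S_n)\le n^{-\Psi(\tau)+o(1)}$, uniformly in $\tau\ge\tau_0$.

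Suppose next that $n^{-\tau_0}<\ell\le\log^2n$. Restriction to a smaller cube gives
\[
\|W(n^{-\tau_0}\,\cdot)-z\|_2\le(\ell n^{\tau_0})^{d/2}\|g-z\|_2\le n^{-1/2+d\tau_0/2+o(1)}.
\]
The same argument then yields $\PP_\ell(\mathcal S_n)\le n^{-\Psi^*(\tau_0)+o(1)}$, where
\[
\Psi^*(\tau_0)=\sum_{\alpha\ne0}\big(\tfrac12-\tfrac12d\tau_0-\tau_0|\alpha|\big)_+\to\infty\qquad\text{as }\tau_0\to0.
\]

It remains to integrate over $\nu$. If $a=\infty$, then $\nu[0,n^{-\tau_0}]$ is negligible and we let $\tau_0\to0$. If $a<\infty$, take $\tau_0<\tau_1<\dots<\tau_J=1/2$. Since $\Psi$ is nonincreasing, the interval $(n^{-\tau_{j+1}},n^{-\tau_j}]$ contributes at most $n^{-a\tau_j-\Psi(\tau_{j+1})+o(1)}$. The interval $[0,n^{-1/2}]$ contributes at most $n^{-a/2+o(1)}$, and $a/2\ge\kappa_d(a)$. Letting the mesh and then $\tau_0$ tend to zero proves the second estimate in \eqref{eq:exponent}. \qed

\paragraph{The examples.}
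All priors in the table satisfy $({\rm T}_d)$, except the last. In the first and last rows, Theorem \ref{thm:hom}(ii) applies because of \eqref{eq:base}. If $\log\ell$ is normal with variance $v$, then
\[
-\log\nu[x_n,\infty)\sim\frac{2\log^2n}{vd^2},\qquad-\log\PP(D_n)\le(1+o(1))\frac{\log^2n}{2vd^2},
\]
by \eqref{eq:lower} with $\tau_0=1/d$. So Theorem \ref{thm:hom}(ii) applies again.

The function $\tau\mapsto a\tau+\Psi(\tau)$ is convex, with slope $a-d$ on $(1/4,1/2)$ and slope $a$ on $(1/2,\infty)$. Hence $\kappa_d(a)=a/2$ for $a\le d$. The half-Cauchy prior has $a=b=1$, so its threshold is $d=4$. The three listed priors on $1/\ell$ have $a=\infty$ and $b<\infty$.

\section{Concluding remarks}
\label{sec:con}

The usual two-sided tail condition on the inverse length scale does two separate jobs. Its lower half, in the weak form $({\rm T}_d)$, is exactly what adaptation requires. Its upper half is needed only to protect constant truths, and for that purpose a much weaker bound is enough. In the isotropic model a log-normal prior does both jobs. So does any prior satisfying $({\rm T}_d)$ once it is given an atom at $\ell=0$, since $\PP(D_n)$ is then bounded away from zero. Without such protection, the posterior can become certain that a completely random point pattern is strongly inhomogeneous. This matters because complete spatial randomness is the standard null hypothesis for point patterns.

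Some questions are not settled here. We have kept the amplitude of the GP fixed, as \cite{kvz} do. A prior on the amplitude offers another route to flat functions and should move the threshold. We have not treated kernels of finite smoothness, such as the Mat\'ern family, nor the critical case $2b/d=\kappa_d(a)$. Finally, we have not optimised the logarithmic factors; see \cite{ckp} for upper and lower bounds on such factors for related priors.

\end{document}
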